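# Removing Flag Qubits from Syndrome Extraction with Interleaved Bare-Ancilla Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flag qubits protect syndrome extraction against error propagation, but they add gates, measurements and idle time to the circuit area. We show that the [[17,1,5]] and [[19,1,5]] codes need no flags. For each code we give a circuit with one ancilla per stabilizer generator and no gates between ancillas, and we prove that its circuit distance is 5. With equal error rates, the area of a full round falls from 956 to 296 and from 812 to 295, compared with the flag-sharing schemes of Liou and Lai. Both areas are also below those of superdense color-code circuits. The first circuit has the smallest possible area among bare-ancilla circuits, and the second is optimal in that class up to one layer of depth. A variant that measures every generator twice preserves the distance of every self-dual CSS code with generators of weight 4 or 6. For two blocks of the [[5,1,3]] code, we reduce the area per block from 89 to 62.

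## I. Introduction

Fault-tolerant quantum computation stores qubits in an error-correcting code and repeatedly measures its stabilizers. This syndrome extraction (SE) is itself noisy. A single ancilla fault can spread to several data qubits, and such *hook errors* can lower the number of faults that the code tolerates.

The procedures of Shor, Steane and Knill control hook errors with entangled ancilla states [1–3]. Flagged SE instead uses a few extra qubits that signal when a hook error may have occurred [4,5]. Liou and Lai measured the cost of an SE circuit by its *effective circuit area*. They reduced this area for the [[5,1,3]], [[17,1,5]] and [[19,1,5]] codes by running flagged circuits in parallel and sharing their flags [6].

The last two codes are color codes [7], for which two other approaches are known. The first lets syndrome ancillas flag each other. Reichardt did this for distance-3 codes, in some cases through the gate order alone [8]. The superdense circuit of Gidney and Jones uses a Bell pair on each face of the hexagonal code and eight CNOT layers [9]. It is reported to retain the full distance [10,11]. Shutty recently gave twelve-layer superdense circuits for the square-octagon family, which preserve the distance in all tested instances [11].

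The second approach keeps bare ancillas and optimizes the schedule [12–14]. The schedule of Kishony and Fowler has a numerically determined circuit distance of $d-\lfloor(d+3)/6\rfloor$, which is 4 at $d=5$ [10]; see also [15]. Strikis, Browne and Beverland proved that interleaving the $X$ and $Z$ checks cannot lower the circuit distance [16]. We know of no earlier bare-ancilla circuit that attains the full distance of a distance-5 color code.

In this paper, we construct such circuits for both codes. The [[17,1,5]] circuit has 72 CNOTs in 8 layers, against 112 in 28 layers in [6]. The [[19,1,5]] circuit has 84 CNOTs in 7 layers, against 132 in 20 layers in [6] and 102 in 8 layers for the superdense circuit.

We combine three mechanisms. Most weight-2 hook errors are flagged by the other check on the same face, which is Reichardt's idea. Weight-3 hook errors are placed where they cannot shorten a logical operator. For the weight-8 check, the gates are ordered so that faults completing a hook error to a short logical operator reach some check in different rounds, and are therefore seen.

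We also give a construction for arbitrary distance and a two-block circuit for the [[5,1,3]] code. All results are analytic. We report no simulations and make no claim about pseudothresholds.

Section II fixes the fault model. Section III treats CSS codes and Section IV the [[5,1,3]] code. Section V gives the error correction procedure, Section VI compares resources, and Section VII concludes. The two distance-5 schedules are listed in the appendices.

## II. Stabilizer codes and fault-tolerant bare syndrome extraction

### A. Stabilizer codes

A self-dual CSS code is specified by sets of qubits $F_1,F_2,\dots$, called *faces*, of even size and even pairwise overlap. Each face supports one $X$ check and one $Z$ check. We identify an error of one Pauli type with its support, and we add supports modulo 2.

We number the qubits and faces of the [[17,1,5]] and [[19,1,5]] codes as in the $Z$-type generators of [6]. In both codes, the set of all qubits is a logical operator of odd size. An error is therefore a nontrivial logical operator exactly when it has odd size and even overlap with every face. Any such error has size at least 5.

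### B. Fault-tolerant quantum computation

We use the circuit-level model of [6]. A *fault* is an arbitrary Pauli error on the qubits of one gate, preparation, measurement or idle location. An error on one input qubit also counts as a fault.

**Definition 1.** Start from a codeword and apply any number of noisy SE rounds, followed by one noiseless round. A set of faults is *undetected* if every outcome is zero. The *circuit distance* is the smallest size of an undetected set that leaves a nontrivial logical operator.

The circuit distance never exceeds the code distance, so only lower bounds need proof.

Consider a round with $Q$ qubits, $D$ layers of two-qubit gates, $n_g$ such gates, $n_p$ preparations and $n_m$ measurements. Its effective circuit area [6] is

$$A=2n_g+n_p+\beta n_m+\gamma n_i,\qquad n_i=DQ-2n_g. \tag{1}$$

Here $\beta\ge0$ and $0\le\gamma\le1$ are the relative measurement and idle error rates.

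**Definition 2.** A round is *bare* if each member of a generating set of stabilizers is measured by its own ancilla, using one two-qubit gate per qubit in its support, and there are no other two-qubit gates.

### C. Faults in bare circuits

The $j$-th $X$ check uses an ancilla $x_j$, prepared in $|+\rangle$, as the control of its CNOTs. The $j$-th $Z$ check uses an ancilla $z_j$, prepared in $|0\rangle$, as the target.

The following criterion is standard. The checks are measured correctly if every $X$ ancilla precedes every $Z$ ancilla on an even number of their common qubits. Indeed, exchanging the gates of $x_j$ and $z_k$ on one qubit creates a CNOT from $x_j$ to $z_k$. This CNOT commutes with all other gates, so an even number of them cancel.

Both of our distance-5 circuits satisfy two conditions that imply this criterion:

- **(C1)** For $j\ne k$, the ancillas $x_j$ and $z_k$ have the same relative order on all their common qubits.
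- **(C2)** The ancilla $x_j$ precedes $z_j$ on an even number of qubits.

The $X$ and $Z$ parts of faults propagate independently, so it suffices to bound the distance in each *sector*. We describe the $X$ sector, where "check $k$" means the outcome of $z_k$. For the $Z$ sector, exchange the roles of $x$ and $z$.

**Lemma 3.** Up to a stabilizer, the $X$ part of a fault is trivial or is one of the following:

1. a *single*, which is an error on one data qubit at some time;
2. a *flip* of one outcome;
3. a *hook*, which is an error on $x_j$ after $c$ of its $w$ gates, with $2\le c\le w-2$.

A hook is equivalent to singles placed just after the gates of $x_j$, either on its first $c$ qubits or on its last $w-c$ qubits. We call these two sets the *sides* of the hook.

**Proof.** An error $X\otimes X$ after a CNOT equals an $X$ on the control before it. Every nontrivial $X$ part is thus one $X$ on one wire. On a data wire it is a single, and on $z_k$ it is a flip. On $x_j$ it is copied to the remaining $w-c$ qubits. For $c=0$ it acts trivially on $|+\rangle$, which shows that the two sides are equivalent. In particular, $c=1$ and $c=w-1$ give singles. □

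A single on a qubit of check $k$ changes that check in every round from some round $a_k$ onward. We call $a_k$ its *arrival* at $k$. For a single on qubit $q$,

$$z_j \text{ visits } q \text{ before } z_k\quad\Longrightarrow\quad a_j\ge a_k . \tag{2}$$

Now consider a hook of $x_j$ in round $r$ and a check $k\neq j$. By (C1), the hook does not affect check $k$ if its sides overlap that check evenly. Otherwise it arrives in round $r$ if $x_j$ precedes $z_k$, and in round $r+1$ if not.

A hook with a side of size two is a *pair hook*. It is *self-flagged* if $x_j$ and $z_j$ have the same support and $x_j$ precedes $z_j$ on exactly one of the two qubits.

**Lemma 4.** Suppose an undetected set contains a self-flagged hook of face $j$. Then it contains another fault that is a flip of check $j$, is a hook of face $j$, or has odd overlap with $F_j$.

**Proof.** The two singles representing the hook arrive at check $j$ in consecutive rounds, so the hook changes one outcome of that check. Some other fault must change it back. By (C1), only the listed faults can do so. □

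## III. Bare syndrome extraction schemes for CSS codes

### A. The [[19,1,5]] code

Appendix A gives a bare round of depth 7 in which every pair hook is self-flagged. Its hooks have the same sides in both sectors, so one argument covers both.

**Theorem 5.** The circuit in Table II has circuit distance 5.

**Proof.** The faces split into three classes of pairwise disjoint faces: $\{4,6,7\}$, $\{2,3,8\}$ and $\{1,5,9\}$. Give each qubit a three-letter *word* that lists its face in each class, with 0 if it has none.

| Qubit | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| Word | 421 | 401 | 021 | 001 | 429 | 405 | 029 | 489 | 485 | 780 |

| Qubit | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 |
|---|---|---|---|---|---|---|---|---|---|
| Word | 789 | 739 | 039 | 030 | 730 | 685 | 680 | 600 | 605 |

An error is a nontrivial logical operator exactly when, in each coordinate, 0 occurs an odd number of times and every other letter an even number of times.

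The three weight-3 hooks are $\{5,8,9\}$, $\{10,11,17\}$ and $\{7,12,13\}$. After repeated letters cancel, they also have words, namely **425**, **689** and **729**. We call them *triples*.

The two qubits of each pair hook differ in one coordinate. A pair hook is therefore a *move* between two letters. The moves are listed below, with the *owner* (the face whose ancilla produces the hook) in brackets.

| Coordinate | Moves [possible owners] |
|---|---|
| first | 0–4 [1]; 4–6 [5 or 8]; 4–7 [9] |
| second | 0–8 [6]; 8–2 [4]; 2–3 [9] |
| third | 0–9 [3, 7 or 8]; 9–1 [2]; 1–5 [4] |

A fault has odd overlap with $F_j$ exactly when $j$ is a letter of its word or an endpoint of its move.

Suppose that an undetected set of at most four faults leaves a nontrivial logical operator $E$. Since $|E|$ is odd, the set contains one or three words, that is, singles or triples.

*Case 1: one word.* In each coordinate the moves form a tree. The fault set must contain the path from the word's letter to 0 in each tree. Only eight words need at most three moves in total.

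Six of them need exactly three moves, which use up the remaining faults:

- 489, 680 and 780 need the move owned by face 1.
- 401 needs the move owned by face 2.
- 029 and 030 need the move owned by face 6.

In each case this face owns no other move in the set, and it occurs neither in the word nor on the paths. This contradicts Lemma 4.

The other two words, 001 and 600, need two moves. For 001 the owners are 2 and one of 3, 7, 8, while the paths visit only faces 1 and 9. For 600 the owners are 1 and one of 5, 8, while the paths visit only faces 6 and 4. A third move would spoil the letter parities. Lemma 4 therefore requires two flips, giving five faults.

*Case 2: three words.* There is at most one move. In every coordinate without a move, the three letters must be $0,s,s$ in some order, where $s$ may be 0.

(a) *No triple.* Since $|E|\ge5$, the error consists of three distinct singles and a pair hook disjoint from them. By Lemma 4, the owner $F_j$ contains one of the singles. As $|E\cap F_j|$ is even, it is at least 4. Then $E+F_j$ is a nontrivial logical operator of size at most 3, which is impossible.

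(b) *At least two triples.* No triple contains a 0, so there are exactly two triples, and they agree in at least two coordinates. Distinct triples agree in at most one. The two triples thus cancel, leaving $|E|\le3$.

(c) *One triple $T$ and two singles.* Suppose there is a move. Its owner belongs to a different coordinate from the move, and by Lemma 4 it occurs in one of the three words. That coordinate has the form $0,s,s$ and $T$ has no 0, so the owner is a letter of $T$. The possibilities are as follows.

| $T$ | Words obtained by moving a letter of $T$ | Other allowed moves |
|---|---|---|
| 425 | 485, 421, 625 | 9–1 |
| 689 | 609, 680, 489 | 2–3, 4–7 |
| 729 | 720, 721, 739, 429 | none |

A move in the last column leaves three distinct nonzero letters in one coordinate, and two singles cannot cancel them. Otherwise $T$ and the move, if present, combine into one word $W$. If $W$ is the word of a qubit, we obtain a nontrivial logical operator of size at most 3. This leaves

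$$W\in\{425,\ 689,\ 729,\ 625,\ 721,\ 609,\ 720\}.$$

The first five contain no 0. In each coordinate, one single must then carry 0 and the other the letter of $W$. One of the singles has two zeros, so it is 001, 030 or 600. This rules out 425 and 729. For 689, 625 and 721, the other single would be 089, 025 and 720, respectively. None of these is a qubit.

For $W=609$, the singles must be $\{6s9,\,0s0\}$ or $\{6s0,\,0s9\}$ for some letter $s$. No qubit has the form $6s9$. The form $6s0$ requires $s\in\{0,8\}$, whereas $0s9$ requires $s\in\{2,3\}$. For $W=720$, one single must begin with 72 or 70, and no qubit does. □

### B. The [[17,1,5]] code

This code has two parts. The first is a chain of five *pairs*,

$$\{2,4\},\ \{1,3\},\ \{5,6\},\ \{9,10\},\ \{13,14\},$$

in which consecutive pairs form the faces 1, 2, 3 and 5. The second is the block $R=\{7,8,11,12,15,16,17\}$, on which faces 4, 6 and 7 are the checks of a Hamming code. The octagon $F_8$ contains one qubit from each pair, together with the Hamming codeword $\{7,11,15\}$.

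We measure the weight-8 $X$ check on $F_8$ and the weight-8 $Z$ check on $F_8+F_1+F_5$. The second set has the same form as $F_8$, and the stabilizer group is unchanged. Appendix B gives a bare round of depth 8 with the following properties in both sectors.

- **(P1)** Every hook of a weight-4 face is self-flagged. For faces 1, 2, 3 and 5, its sides are pairs of the chain.
- **(P2)** An octagon hook in round 0 arrives at checks 1, 2, 3 and 5 in rounds 1, 0, 1 and 0, respectively, whenever the overlap is odd.
- **(P3)** The order of $x_8$, and the reversed order of $z_8$, are

$$7,3,14,11,6,4,10,15\qquad\text{and}\qquad 7,9,2,11,6,13,1,15. \tag{3}$$

In both lists, positions 1, 4 and 8 lie in $R$. The sides of an octagon hook are an initial segment of length 2 to 6 and its complement.

**Theorem 6.** The circuit in Table III has circuit distance 5.

**Proof.** Fix a sector. Suppose that an undetected set of at most four faults leaves a nontrivial logical operator $E$. Let $h$ be the number of octagon hooks, and let $W$ be the sum of their errors.

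The chain checks force $E$ to have the same parity on all five pairs. By adding the octagon to both $E$ and $W$ if necessary, we may assume that this parity is even. Then $E\cap R$ is a Hamming codeword of odd size, so it has size 3 or 7 and meets $\{7,11,15\}$ oddly. Check 8 now shows that *$E$ contains an odd number of whole pairs.*

Put $u=|W\setminus R|$ and $v=|W\cap R|$. Let $\ell$ count the singles in the chain and the hooks and flips of faces 1, 2, 3, 5. Let $r$ count the singles in $R$ and the hooks and flips of faces 4, 6, 7. Then $h+\ell+r\le4$.

*Step 1: the chain.* By (P1), every pair met by $W$ needs a single to restore its parity. Also, $E$ is nonempty on the chain. Hence $\ell\ge\max(u,1)$. If $h=u=0$, a lone chain fault would have to be a hook, which Lemma 4 excludes. In that case $\ell\ge2$.

*Step 2: the block $R$.* Since $|E\cap R|\ge3$, we have $r\ge1$ if $v\le2$, and $r\ge2$ if $v=0$.

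If $(v,r)$ is $(0,2)$ or $(1,1)$, then $E\cap R$ consists of a pair hook of some face $j$ and one more qubit $q$. Its overlap with $F_j$ is even, so $q\notin F_j$. Lemma 4 then requires an octagon hook with odd overlap with $F_j$. There is none in three situations:

- $h=0$;
- $h=1$ and $W\cap R=\{q\}$;
- $q=11$, because then $j=7$ and the octagon misses $F_7$.

Thus $r\ge3-v$ whenever $h\le1$, and $r\ge2$ whenever $W\cap R\subseteq\{11\}$.

*Step 3: counting.* If $h=0$, then $(u,v)$ is $(0,0)$ or $(5,3)$. Both give $\ell+r\ge5$.

If $h=2$, then $W$ is a possibly empty interval within positions 3 to 6 of (3), or the complement of one. An interval has $W\cap R\subseteq\{11\}$. A complement has either $v=2$ and $u\ge2$, or $v=3$ and $u\ge3$. In all cases $\ell+r\ge3$, which is too many.

If $h\ge3$, note that no hook separates positions 1 and 2, or positions 7 and 8. So $v=3$ implies $\ell\ge2$, while $v\le2$ implies $\ell,r\ge1$. Again there are at least five faults.

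If $h=1$, then $(u,v)$ is one of $(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$, $(3,2)$ and $(4,2)$. The number of faults is at least $4+u-v$, so $u=v$ and all the bounds are tight. The chain faults are then exactly one single in each pair met by $W$. Exactly one of these singles lies outside $W$ and completes its pair. The possible sets $W$ are

$$X\text{ sector: }\{7,3\},\ \{10,15\},\ \{7,3,14,11\};\qquad Z\text{ sector: }\{7,9\},\ \{1,15\},\ \{7,9,2,11\}.$$

*Step 4: arrival times.* Number the rounds so that the hook occurs in round 0.

Suppose the completed pair is $\{1,3\}$. Only the hook and the completing single affect checks 1 and 2, so (P2) forces this single to have $a_1=1$ and $a_2=0$. In the $X$ sector it lies on qubit 1, where $z_2$ precedes $z_1$. In the $Z$ sector it lies on qubit 3, where $x_2$ precedes $x_1$. Both contradict (2).

The pair $\{9,10\}$ likewise requires $a_3=1$ and $a_5=0$. This fails because $z_5$ precedes $z_3$ on qubit 9, and $x_5$ precedes $x_3$ on qubit 10.

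So $|W|=4$ and the completed pair is at an end of the chain. The one fault in $R$ must be a single on qubit 15. One configuration remains in each sector.

In the $X$ sector, the singles lie on qubits 3, 13 and 15. The side $W$ meets the support of $z_8$ in $\{7,11\}$, and $x_8$ comes first on both qubits. The hook therefore does not affect check 8. Neither does qubit 3, which $z_8$ does not visit. The other two singles must match the hook at checks 5 and 6:

- The single on 13 has $a_5=0$. Since $z_5$ precedes $z_8$ there, it has $a_8\le0$.
- The single on 15 has $a_6=1$, because $z_6$ precedes $x_8$. Since $z_8$ precedes $z_6$ on qubit 15, it has $a_8\ge1$.

In the $Z$ sector, the singles lie on qubits 9, 4 and 15. For the same reasons, neither the hook nor qubit 9 affects check 8. The other two singles must match the hook at checks 1 and 6:

- The single on 4 has $a_1=1$. Since $x_8$ precedes $x_1$ there, it has $a_8\ge1$.
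- The single on 15 has $a_6=0$, because $z_8$ precedes $x_6$. Since $x_6$ precedes $x_8$ on qubit 15, it has $a_8\le0$.

In both sectors, check 8 has outcome 1 in round 0. This contradicts the assumption that the set is undetected. □

### C. Optimality

**Proposition 7.** For any choice of generators, a bare round of the [[17,1,5]] code needs at least 16 ancillas, 72 gates and 8 layers. For the [[19,1,5]] code it needs at least 18 ancillas, 84 gates and 6 layers. Hence, for all $\beta$ and $\gamma$, Table III minimizes the area among bare rounds, and Table II is within $37\gamma$ of the minimum.

**Proof.** In both codes, no two qubits lie in the same set of faces. Every nonzero sum of faces therefore has size at least 4.

In the [[17,1,5]] code, a sum involving $F_8$ has one qubit in each pair and at least three in $R$. Its size is at least 8.

In the [[19,1,5]] code, assign the disjoint regions $F_1\cup F_2$, $F_5\cup F_6$ and $F_3\cup F_7$ to the hexagons $F_4$, $F_8$ and $F_9$, respectively. A sum involving a hexagon has odd size in that hexagon's region. This size is at least 3, because the sum overlaps both faces of the region evenly. If only one hexagon is involved, the sum also contains qubit 8 and at least two qubits of another region. Any sum involving a hexagon thus has size at least 6.

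The weight of a stabilizer is at least that of its $X$ part and that of its $Z$ part. Modulo the weight-4 checks, the two stabilizer groups have ranks 2 and 6. A generating set therefore has total weight at least $14\cdot4+2\cdot8=72$ or $12\cdot4+6\cdot6=84$, respectively. The depth is at least the largest weight. Finally, $A=2(1-\gamma)n_g+n_p+\beta n_m+\gamma DQ$ is nondecreasing in each resource. □

### D. Codes of arbitrary distance

The proofs above use the geometry of each code. This dependence disappears if every check is measured twice in close succession.

Give each face four bare ancillas $x,x',z,z'$, and number its qubits $q_1,\dots,q_w$, where $w\in\{4,6\}$. Every ancilla visits $\{q_1,q_2\}$ first and $\{q_{w-1},q_w\}$ last. On each qubit, the ancillas act in the following order.

| Qubit | $q_1$ and $q_{w-1}$ | $q_2$ and $q_w$ | $q_3$ (if $w=6$) | $q_4$ (if $w=6$) |
|---|---|---|---|---|
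| Order | $z,x,x',z'$ | $x,z,z',x'$ | $x,x',z,z'$ | $x',x,z',z$ |

Fix an ordering of the faces. Every qubit serves its faces in this order, finishing one before it starts the next. We call the resulting circuit a *double round*.

**Theorem 8.** Let a self-dual CSS code of distance $d$ have faces of weight 4 or 6. Then repeated double rounds have circuit distance $d$. For the triangular hexagonal color code of any distance, a double round fits in 12 layers.

**Proof.** Consider an $X$ ancilla and a $Z$ ancilla. If they belong to different faces, their order is the same on an overlap of even size. Within a face, the two end pairs contribute equally to the number of qubits where the $X$ ancilla is first, and the middle qubits contribute 0 or 2. The circuit is thus valid.

Work in the $X$ sector. For each face and double round, let $\delta$ be the sum of the outcomes of $z$ and $z'$. A single changes $\delta$ only if it occurs between the gates of $z$ and $z'$, so it changes at most one $\delta$. A flip changes exactly one. The gates of $x$ and $x'$ lie between those of $z$ and $z'$ only on $q_1$ and $q_{w-1}$, and every hook separates these two qubits. So every hook changes exactly one $\delta$, that of its own face. In the $Z$ sector, $q_2$ and $q_w$ play this role.

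Take an undetected set of $N$ faults that leaves a nontrivial logical operator. The faults that change a given $\delta$ can be grouped in twos, and all other faults are singles. The error of each group lies in one face. Modulo that face, it has at most two qubits or is half of a weight-6 face. The logical operator is therefore a sum of *pieces*, namely qubits of cost 1 and half-faces of cost 2, with total cost at most $N$.

Suppose some piece is a half $T$ of a face $F$. The sum has even overlap with $F$, so another piece $P$ meets $F$. Replacing $T$ by $F\setminus T$ if necessary, we may assume that $T$ meets $P$. Then $|T+P|=2$ if $P$ is a qubit, and $|T+P|\le4$ if $P$ is a half-face. Replace $T$ and $P$ by the qubits of $T+P$, which does not raise the cost. Repeating this step removes all half-faces and gives $d\le N$.

For the color code, draw the hexagons with horizontal top and bottom edges. Each face serves its top, middle and bottom vertices in stages 1, 2 and 3, of four layers each, and numbers its qubits by stage. Every qubit then serves its faces in distinct stages, from the lowest face to the highest. A boundary face has stages $(1,1,2,2)$, $(1,1,2,3)$, $(1,2,3,3)$ or $(2,2,3,3)$. In every face, qubits sharing a stage are therefore $q_{2i-1}$ and $q_{2i}$ for some $i$, and their orders use different ancillas in each layer. □

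The sum $\delta$ acts as a flag bit. For the hexagonal code, the sufficiency of 1-flag circuits with dedicated flags is due to Chamberland, Kubica, Yoder and Zhu [17].

Per hexagon and per copy of the syndrome, a double round uses 12 gates and 6 layers, against 14 and 8 for the superdense circuit. The bulk areas are $26+2\beta+12\gamma$ and $30+2\beta+4\gamma$, so the double round is smaller when $\gamma<1/2$. This comparison is weaker than the one for Theorems 5 and 6. A double round needs twice as many ancillas, and one data fault between two faces can corrupt both copies in the same way.

## IV. Flag-free syndrome extraction for the [[5,1,3]] code

We have not found a flag-free circuit for one block of this non-CSS code. When two blocks are corrected together, their syndrome ancillas can flag each other. Flagging across blocks appears in [8], and CZ gates between syndrome ancillas are used for flagging in [18].

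In each block, measure $g_i=X_iZ_{i+1}Z_{i+2}X_{i+3}$ for $i=1,\dots,4$, with indices modulo 5. An ancilla in $|+\rangle$ controls the four factors, in the written order, in layers 1, 3, 4 and 6. In layers 2 and 5, apply a CZ between each ancilla and its *twin*, the ancilla for the same generator in the other block.

**Proposition 9.** This two-block circuit has circuit distance 3.

**Proof.** The CZ gates cancel in the absence of faults. Any two generators have the form $g_i,g_{i+1}$ or $g_i,g_{i+2}$. They anticommute on two qubits, and $g_i$ acts later on both. The circuit is thus valid.

Suppose that at most two undetected faults leave a nontrivial logical operator in block 1. Write a generator as $p_1p_2p_3p_4$ in gate order. Modulo this generator, one fault leaves an error of weight at most 2 in the block. Weight 2 requires an $X$ or $Y$ on the ancilla after its gate in layer 3 or 4. One of the faults must be of this kind, and it flips the twin's outcome.

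The second fault must leave an error in block 1 and also undo this flip. It leaves weight at most 1 in block 2, and therefore no error there, since the set is undetected. It must then lie on a gate of the same ancilla in layers 2 to 5. Both errors have the form $p_1P_2$ or $P_3p_4$, where $P_s$ is an arbitrary Pauli on the $s$-th qubit. Modulo the generator, their product is supported on the two middle qubits. It cannot be a nontrivial logical operator. □

## V. Quantum error correction without flag qubits

The distance-5 decision tree of [6] carries over to our circuits with its flag branches removed, and it still uses at most four rounds. Let $m^{(i)}$ denote the outcomes of round $i$.

1. Run round 1. If $m^{(1)}=0$, stop.
2. Otherwise run rounds 2 and 3. If $m^{(2)}\ne m^{(3)}$, also run round 4.
3. From a lookup table, take any set of at most two faults that reproduces all outcomes and has no fault in the last round. Apply its data error as the recovery.

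**Proposition 10.** Suppose the circuit distance is 5 and at most two faults occur, including input errors. Then the output is corrected by a fixed noiseless decoder that also corrects all errors of weight at most 2.

**Proof.** Let $\mathcal E$ consist of the errors left by at most two faults, at the input of or during one round, that change no outcome of that round. It contains every error of weight at most 2, since faults may follow the last layer. Two members of $\mathcal E$ with equal syndromes differ by the error of an undetected set of at most four faults, which is a stabilizer. One decoder therefore corrects all of $\mathcal E$.

If $m^{(1)}=0$, the output error lies in $\mathcal E$. Otherwise a fault occurred before round 2. If round 4 is run, the second fault lies in round 2 or 3, so round 4 is noiseless. If the procedure stops after round 3, then $m^{(2)}=m^{(3)}$ shows that a fault in round 3 has changed no outcome.

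In either case, the faults before the last round reproduce all outcomes, so a table entry exists. Together with that entry, they form an undetected set of at most four faults and leave a stabilizer. The remaining error comes from the last round and lies in $\mathcal E$. □

This is fault tolerance as defined in [6]. As in [19], a correctable residual error may have weight greater than the number of faults. For Proposition 9, the same argument applies with one fault and at most two rounds.

## VI. Resource comparison

Table I evaluates Eq. (1) for a full round of both check types. The CSS entries in [6] cover only the $Z$ checks, so we have doubled them. We compare with the flag-sharing schemes, which have the smallest areas in [6]. The superdense column is our count for the construction of [9], which adds two CNOTs per face.

**Table I.** Resources for one full round. The last column is per block, with two blocks run together.

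| | [[17,1,5]] Ref. [6] | [[17,1,5]] here | [[19,1,5]] Ref. [6] | [[19,1,5]] superdense | [[19,1,5]] here | [[5,1,3]] Ref. [6] | [[5,1,3]] here |
|---|---|---|---|---|---|---|---|
| Qubits | 32 | 33 | 37 | 37 | 37 | 11 | 9 |
| Two-qubit gates | 112 | 72 | 132 | 102 | 84 | 24 | 20 |
| $n_p=n_m$ | 30 | 16 | 36 | 18 | 18 | 6 | 4 |
| Depth | 28 | 8 | 20 | 8 | 7 | 7 | 6 |
| $A$ ($\beta=1,\gamma=1$) | 956 | **296** | 812 | 332 | **295** | 89 | **62** |
| $A$ ($\beta=1,\gamma=0.01$) | 290.72 | **177.2** | 340.76 | 240.92 | **204.91** | 60.29 | **48.14** |
| $A$ ($\beta=10,\gamma=1$) | 1226 | **440** | 1136 | 494 | **457** | 143 | **98** |
| $A$ ($\beta=10,\gamma=0.01$) | 560.72 | **321.2** | 664.76 | 402.92 | **366.91** | 114.29 | **84.14** |

A twelve-layer circuit that extracts all 16 syndrome bits of the [[17,1,5]] code in one cycle, in the style of [11], has area at least $12\cdot33+32=428$ at $\beta=\gamma=1$.

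The superdense circuits have the advantage of fitting a square grid. Like the circuits of [6], ours are not restricted to that connectivity.

## VII. Conclusion

Gate ordering alone makes syndrome extraction fault-tolerant for the [[17,1,5]] and [[19,1,5]] codes. At equal error rates, it reduces the areas of the flag-sharing schemes by factors of 3.2 and 2.8. No bare circuit for either code can use fewer gates or measurements.

Three design questions remain open. We do not know whether the [[19,1,5]] code admits a full-distance bare round of depth 6, whether the doubling in Theorem 8 can be avoided for all $d\ge7$, or whether one [[5,1,3]] block can dispense with flags. Circuit area is also only a proxy for the logical error rate, so the pseudothresholds of these circuits remain to be determined by simulation.

## Appendix A: Syndrome extraction scheme for the [[19,1,5]] code

In Tables II and III, the entry $a/b$ in row $j$ means that $x_j$ visits qubit $a$ and $z_j$ visits qubit $b$ in that layer. A dash means idle. Each row also specifies the supports of its two checks.

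**Table II.** The depth-7 round.

| Face | Layer 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| 1 | 1/3 | 3/1 | 2/4 | 4/2 | – | – | – |
| 2 | – | – | 3/7 | 7/3 | – | 5/1 | 1/5 |
| 3 | – | – | 13/14 | 14/13 | – | 12/15 | 15/12 |
| 4 | 8/5 | 5/8 | 9/– | 1/9 | –/1 | 2/6 | 6/2 |
| 5 | 9/16 | 16/9 | 19/6 | 6/19 | – | – | – |
| 6 | 17/18 | 18/17 | 16/– | –/16 | –/19 | 19/– | – |
| 7 | 12/15 | 15/12 | 11/10 | 10/11 | – | – | – |
| 8 | 11/10 | 10/11 | 17/– | 8/17 | –/8 | 9/16 | 16/9 |
| 9 | 13/7 | 7/13 | 12/– | 5/12 | –/5 | 11/8 | 8/11 |

No qubit occurs twice in a layer. Every qubit serves its faces in the order 1, 5, 4, 6, 8, 7, 9, 2, 3, finishing one before it starts the next. This gives (C1).

In each row, $x_j$ comes first on exactly one of the first two qubits and on exactly one of the last two. It also comes first on both middle qubits of a hexagon. This gives (C2) and shows that all pair hooks are self-flagged.

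## Appendix B: Syndrome extraction scheme for the [[17,1,5]] code

**Table III.** The depth-8 round.

| Check | Layer 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| 1 | 1/3 | – | – | 3/1 | 2/4 | – | 4/2 | – |
| 2 | – | – | 3/1 | – | 1/3 | – | 6/5 | 5/6 |
| 3 | 5/6 | 6/5 | – | 9/10 | – | 10/9 | – | – |
| 4 | 11/12 | 12/– | 8/– | –/8 | –/7 | 7/11 | – | – |
| 5 | – | 14/13 | – | 13/14 | 10/9 | – | – | 9/10 |
| 6 | – | – | 15/11 | –/15 | –/16 | 16/– | 12/– | 11/12 |
| 7 | – | – | 12/16 | 16/12 | 8/17 | 17/8 | – | – |
| 8 | 7/15 | 3/1 | 14/13 | 11/6 | 6/11 | 4/2 | 10/9 | 15/7 |

No qubit occurs twice in a layer. Table IV lists the relative order of all overlapping $X$ and $Z$ ancillas.

**Table IV.** Relative orders in Table III.

| Ancilla | Precedes on both common qubits | Follows on both common qubits | Qubits where $x_j$ precedes $z_j$ |
|---|---|---|---|
| $x_1$ | $z_2,z_8$ | none | 1, 2 |
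| $x_2$ | none | $z_1,z_3,z_8$ | 3, 6 |
| $x_3$ | $z_2,z_5,z_8$ | none | 5, 9 |
| $x_4$ | $z_6,z_7,z_8$ | none | 8, 11 |
| $x_5$ | none | $z_3,z_8$ | 10, 14 |
| $x_6$ | none | $z_4,z_7,z_8$ | 12, 15 |
| $x_7$ | $z_6$ | $z_4$ | 8, 12 |
| $x_8$ | $z_2,z_4,z_5$ | $z_1,z_3,z_6$ | 7, 11 |

The two middle columns give (C1) and (P2), and the last column gives (C2). For $j\le7$, the first two qubits visited by $x_j$, and likewise by $z_j$, include exactly one qubit from the last column. For $j\in\{1,2,3,5\}$, these two qubits form a pair of the chain. This gives (P1). Property (P3) is row 8 of Table III.
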